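\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ord}{\mathrm{o}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{All Products of a Generalized Quaternion or\\ Dihedral Group and a Cyclic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=GC$ be a finite group with $C$ cyclic. We classify $X$ when $G$ is a generalized quaternion group or a dihedral group, with no assumption on the core of $C$ or on $G\cap C$. This extends the classification of Du, Luo and Yu, in which both are trivial. The main step is to show that $X$ is metabelian whenever the cyclic subgroup of index two in $G$ permutes with $C$. We also determine the global structure of $X$ for every group $G$ having a cyclic subgroup of index two.
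\end{abstract}

\section{Introduction}

A \emph{factorization} of a finite group $X$ is an expression $X=GC$ of $X$ as a product of two subgroups. It is \emph{exact} if $G\cap C=1$. Small factors restrict $X$ strongly. A product of two abelian groups is metabelian \cite{Ito}, and a \emph{bicyclic} group, that is, a product of two cyclic groups, is supersolvable \cite{Dou,Hup}. Monakhov \cite{Mon} proved that $X$ is solvable if each factor has a cyclic subgroup of index at most two.

If the factorization is exact and $C$ is cyclic and core-free, then $X$ is a \emph{skew product group} of $G$. Such groups encode the skew morphisms of Jajcay and \v{S}ir\'a\v{n} \cite{JS}. For dihedral $G$ they were classified by Hu, Kov\'acs and Kwon \cite{HKK1}, following earlier work such as \cite{ZD}. Du, Luo and Yu \cite{DLY} found the global structure of the exact products with $G$ generalized quaternion or dihedral, and classified those in which $C$ is core-free. They left the classification for a non-trivial core open. Their structure theorem was carried over to semidihedral groups by Yu \cite{Yu}. Exact products of a dihedral and a cyclic group are also the subject of \cite{HKK2}, and products of two dihedral groups are studied in \cite{HY,YZ}.

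In this paper we remove both hypotheses from the classification in \cite{DLY}: the core of $C$ and the intersection $G\cap C$ are arbitrary.

Throughout, $X=GC$, where $C=\gen c$ and $G$ has a cyclic subgroup $A=\gen a$ of order $n$ and index two. Following \cite{DLY}, let $M$ be the largest subgroup with $C\le M\subseteq AC$, and let $M_X$ be its core in $X$. Let $\Gamma$ be the group of order $32$ formed by the maps $\xi\mapsto \mathrm i^k\xi+\beta$ of the ring $\ZZ[\mathrm i]/(2+2\mathrm i)$. The first theorem holds for every such $G$.

\begin{theorem}\label{main1}
One of the following cases holds, and each of them occurs.
\begin{center}
\begin{tabular}{ccccc}
\hline
Case & $M$ & $M_X$ & $X/M_X$ & $GM_X/M_X$\\
\hline
0 & $X$ & $X$ & $1$ & $1$\\
1 & $\gen a\gen c$ & $\gen a\gen c$ & $\ZZ_2$ & $\ZZ_2$\\
2 & $\gen{a^2}\gen c$ & $\gen{a^2}\gen{c^2}$ & $D_8$ & $\ZZ_2^2$\\
3 & $\gen{a^2}\gen c$ & $\gen{a^2}\gen{c^3}$ & $A_4$ & $\ZZ_2^2$\\
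4 & $\gen{a^4}\gen c$ & $\gen{a^4}\gen{c^3}$ & $S_4$ & $D_8$\\
5 & $\gen{a^3}\gen c$ & $\gen{a^3}\gen{c^4}$ & $S_4$ & $S_3$\\
6 & $\gen{a^4}\gen c$ & $\gen{a^4}\gen{c^4}$ & $\Gamma$ & $\ZZ_4\times\ZZ_2$\\
\hline
\end{tabular}
\end{center}
In Cases 1--6 the factorization induced on $X/M_X$ is exact. In Cases 3--5, $X$ has a normal subgroup $W\cong\ZZ_2^2$ or $Q_8$ such that $[W,M_X]=1$, $W\cap M_X=W'$, and $W$ maps onto the normal four-subgroup of $X/M_X$.
\end{theorem}

In the other three theorems,
\begin{equation}\label{G}
G=\gen{a,b\mid a^n=1,\ b^2=a^e,\ a^b=a^{-1}},
\end{equation}
where either $e=0$ and $n\ge2$ (\emph{dihedral}), or $n=2e\ge4$ (\emph{generalized quaternion}; as in \cite{DLY}, $n$ need not be a power of $2$). Case 6 cannot occur for these groups.

\begin{theorem}\label{main2}
Let $G$ be as in \eqref{G}. If $AC$ is a subgroup, then $X$ is metabelian. In particular, the normal closure of $\gen{a^2}$ in $X$ is abelian, is centralized by $a$, and is inverted by $b$.
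\end{theorem}

The classification in Cases 0--2 uses integers $\nu,\mu,r,t,v\ge1$, $j\ge0$ and $\lambda,s,u$. They are subject to equations in the abelian group
\[
\mathbb A=\gen{\bc,\by\mid \nu\by=0,\ \mu\bc=\lambda\by}
\]
of order $\mu\nu$. For $l\ge0$ put $[l]=\sum_{i=0}^{l-1}r^i$ and $\{l\}=\sum_{i=0}^{l-1}[i]$, and set
\[
\delta=j\bc+(r-1)\by,\qquad V_l=l(v\bc+u\by)+u\{l\}\delta,\qquad S_l=l(t\bc+s\by)+s\{l\}\delta .
\]
For $y=a$ or $y=a^2$, let $R$ consist of the relations \eqref{G} together with
\[
c^\mu=y^\lambda,\qquad y^c=y^rc^j,\qquad [y,c^j]=1,\qquad c^b=c^vy^u .
\]
All the families share the conditions
\begin{equation}\label{E}
\nu\delta=\lambda\delta=[\mu]\delta=[j]\delta=[v-1]\delta=0,\qquad V_\mu=-\lambda\by,\qquad V_j=-j\bc .
\end{equation}

\begin{theorem}\label{main3}
Let $G$ be as in \eqref{G}. In Cases 0--2, for a suitable choice of $b$, the group $X$ is one of the following.
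\begin{enumerate}
\item[\rm(1)] $X=\gen{a,b,c\mid R}$, where $y=a$, $\nu=n$, \eqref{E} holds, and $V_v=\bc+u\by-e\delta$.
\item[\rm(2)] $X=\gen{a,b,c\mid R,\ c^a=c^ty^s}$, where $y=a^2$, $n=2\nu$, \eqref{E} holds, and
\begin{gather*}
[t-1]\delta=0,\qquad S_\mu=\lambda\by,\qquad S_j=j\bc,\qquad S_t=\bc-s\by-\delta,\\
S_v+u\by=V_t-s\by-\delta,\qquad
V_v-u\by=\begin{cases}\bc-\frac e2\delta&(e\text{ even}),\\ S_1-\frac{e-1}2\delta&(e\text{ odd}).\end{cases}
\end{gather*}
\item[\rm(3)] $X=\gen{a,b,c\mid R,\ c^a=c^tb}$, where $y=a^2$, $n=2\nu$, $e=2f$, $\mu$ and $j$ are even, $t$ and $v$ are odd, \eqref{E} holds, $V_v=\bc+u\by-f\delta$ and $[2t-2]\delta=0$. Moreover, the elements
\[
F_l=l\bigl(t\bc+V_t+f\by+f\delta\bigr)+(u[t]+fr)\sum_{i=0}^{l-1}[2i]\delta
\]
satisfy
\begin{align*}
F_{\mu/2}&=\lambda\by,& F_{(v-1)/2}&=t\bc-V_t+(2-u)\by+([t]+f)\delta,\\
F_{j/2}&=-(r+1)\by-[t]\delta,& F_{(t-1)/2}&=(1-t)\bc+(f-1)\by+(f-[t-1])\delta.
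\end{align*}
\item[\rm(4)] $X$ is the subgroup $\gen{a,c}$ of a group in {\rm(1)} or {\rm(2)} with $v=1$, $u=0$, $\mu=2l$ and $y^\lambda=a^e$, where $[l]\delta=-2\by$ in {\rm(1)} and $S_l=l\bc+\by$ in {\rm(2)}. Here $G=\gen{a,c^l}$.
\end{enumerate}
Conversely, every choice of parameters satisfying these conditions gives a product $X=GC$ with $G$ as in \eqref{G}. In {\rm(1)--(3)} its order is $2n\mu$.
\end{theorem}

For Cases 3--5, let $W=\gen{w_1,w_2}$ be $\ZZ_2^2$ or $Q_8$. Put $w_3=w_1w_2$ and $\iota=w_1^2$, so that $W'=\gen\iota$. Define automorphisms of $W$ by
\[
\sigma:\ w_1\mapsto w_2\mapsto w_3\mapsto w_1,\qquad
\tau:\ w_1\mapsto w_1^{-1},\ w_2\mapsto w_3^{-1},\ w_3\mapsto w_2^{-1}.
\]
Then $\gen{\sigma,\tau}\cong S_3$. Let $U=\gen{a_0}$ be cyclic of odd order $n_0\ge1$.

\begin{theorem}\label{main4}
Let $G$ be as in \eqref{G}. In Cases 3, 4 and 5, the triple $(X,G,C)$ is isomorphic to one in {\rm(5)}, {\rm(6)} and {\rm(7)}, respectively.
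\begin{enumerate}
\item[\rm(5)] $X=Y$, where $Y$ is the cyclic extension of $U\times W$ of degree $\mu$ by an element $c$ which acts on $W$ as $\sigma$ and satisfies $a_0^c=a_0^r$ and $c^\mu\in\gen\iota$. Here $3\mid\mu$ and $r^\mu\equiv1\pmod{n_0}$. The factors are $C=\gen c$ and $G=\gen{a_0w_1,\,w_2c_*}$, where $c_*$ is $1$ or (for even $\mu$) $c^{\mu/2}$, and $c_*$ inverts $U$.
\item[\rm(6)] With $Y$ and $c_*$ as in {\rm(5)}, $X$ is the extension of $Y$ of degree $2$ by an element $g$ which centralizes $U$, acts on $W$ as $\tau$, and satisfies $c^g=c^t\iota^\eta$ and $g^2=\iota[c_*,g]$. Here
\[
t\equiv-1\pmod 3,\qquad t^2\equiv1\pmod{\ord(c)},\qquad r^{t-1}\equiv1\pmod{n_0},
\]
and $\eta\in\{0,1\}$, with $\eta=0$ unless $\mu$ is even and $\iota\notin\gen c$. The factors are $C=\gen c$ and $G=\gen{a_0gw_2,\,w_2c_*}$.
\item[\rm(7)] $3\mid n$, and $a=a_0a_2$ with $a_2$ the $2$-part of $a$. Let $X_0=(U\rtimes\gen z)\rtimes\gen{a_2,b}=G\gen z$, where $z$ has odd order $h$ and $a_0^z=a_0^r$, $z^{a_2}=z^t$, $z^b=z$. Here
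\[
r^h\equiv r^{t-1}\equiv1\pmod{n_0},\qquad t^2\equiv1\pmod h,
\]
and $t\equiv1\pmod h$ if $a_2\in\gen b$. Let $a,b,z$ act on $W$ as $\sigma,\tau,1$. Then $C=\gen{w_2bz}$, and either $X=W\rtimes X_0$, or $W=Q_8$, $n$ is even, $[a^{n/2},z]=1$ and $X=(W\rtimes X_0)/\gen{\iota a^{n/2}}$.
\end{enumerate}
Conversely, each of these constructions gives a product $X=GC$ with $G$ as in \eqref{G}.
\end{theorem}

\begin{rem}
The exact products are (1)--(3) with $\lambda\equiv0\pmod\nu$, (5) and (6) with $c^\mu=1$, and the semidirect products in (7). For these, each equation in $\mathbb A$ is a pair of congruences, modulo $\mu$ and modulo $\nu$.
\end{rem}

\begin{rem}
If $C$ is core-free and $G\cap C=1$, then $\gen{a^2}\lhd X$ in Case 1 \cite{DLY}. This fails in general. Let $p$ be an odd prime and $X=\mathbb F_p^2\rtimes(\gen{c_1}\times\gen b)$, where $c_1=\mathrm{diag}(\rho,1)\ne1$ and $b$ has order $4$ and acts as $-1$. With $a=(1,1)b^2$ and $c=(0,1)c_1$, this is an exact product of $Q_{4p}$ and $\gen c$ in Case 1, and $\gen{a^2}$ is not normal.
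\end{rem}

\begin{rem}
The subgroup $M$, the reduction modulo $M_X$, the use of cyclic extensions, and the first identity in Lemma~\ref{trick} (for $\omega=1$) come from \cite{DLY}. Cases 1--5 of Theorem~\ref{main1} appear there, and Case 6 appears in \cite{Yu}, for exact products with the particular groups $G$ considered in those papers. Our proofs do not rely on their theorems or on computer calculation. The text of \cite{HKK2} was not available to us, so we claim no priority for exact products with a dihedral factor.
\end{rem}

\begin{rem}
As in \cite{DLY}, we do not decide when two parameter sets give isomorphic groups. We also do not list the products for all the groups $G$ of Theorem~\ref{main1}. Already for $G=A\times\ZZ_2$ such a list would contain a classification of bicyclic groups, which remains open (see \cite{YZ}).
\end{rem}

Section 2 collects the known results that we use. Sections 3--6 contain the proofs of Theorems~\ref{main1}--\ref{main4}, in that order.

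\section{Preliminaries}

\subsection{Notation}
All groups are finite. We write $\ord(g)$ for the order of $g$, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. For $H\le X$, the core is $H_X$, the normal closure is $H^X$, and $\Phi(H)$ is the Frattini subgroup. For $G$ as in \eqref{G}, we call the elements of $G\setminus A$ \emph{reflections}. Every reflection has square $b^2$ and may be used in place of $b$. Also $G'=\gen{a^2}$.

\subsection{Elementary facts}

\begin{prop}[\cite{Mon}]\label{mon}
A product of two groups, each with a cyclic subgroup of index at most $2$, is solvable.
\end{prop}

\begin{prop}[\cite{Ito}]\label{ito}
A product of two abelian groups is metabelian. If it is non-trivial, one of the factors contains a non-trivial normal subgroup of the product.
\end{prop}

\begin{prop}[{\cite[VI.10.1, III.11.5]{Hup}}]\label{bic}
A bicyclic group is supersolvable. A bicyclic $p$-group with $p$ odd is metacyclic.
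\end{prop}

\begin{prop}[\cite{Luc}]\label{luc}
A core-free cyclic subgroup of index $k>1$ has order less than $k$.
\end{prop}

\begin{prop}[{\cite[VI.8--9]{Hup}, \cite[IV.6.10]{DH}}]\label{ss}
A supersolvable group has a Sylow tower, with the largest prime at the bottom; in particular it has a normal $2$-complement. If $X/\Phi(X)$ is supersolvable, so is $X$. If $N\lhd X$ and all chief factors of $X$ below $N$ are cyclic, then $X/C_X(N)$ is supersolvable.
\end{prop}

\begin{prop}[{\cite[Lemma 2.4]{DDMS}}]\label{pow}
Let $P$ be a $p$-group with $p$ odd and $P'\le P^p$. Then taking $p$-th powers induces epimorphisms $P^{p^i}/P^{p^{i+1}}\to P^{p^{i+1}}/P^{p^{i+2}}$.
\end{prop}

\begin{prop}[{\cite[Theorem 3.36]{Isa}}]\label{ext}
Let $\pi\in\Aut(H)$ fix $h\in H$, and let $\pi^k$ be conjugation by $h$. Then there is a unique extension $H\gen g$ of order $k|H|$ in which $g^k=h$ and $g$ acts as $\pi$.
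\end{prop}

We use two further observations without comment. Every subgroup $B$ of $A$ is normal in $G$, so $B^X$ is generated by the $C$-conjugates of $B$. If $C\le H\le X$, then $H=(H\cap G)C$, and $H\cap A\le\bigcap_{g\in G}H^g=H_X$.

\section{Proof of Theorem~\ref{main1}}

If $B_1,B_2\le A$ permute with $C$, so does $B_1B_2$. Hence $M$ is well defined. If $G\cap C\not\le A$, then $X=AC$, which is Case 0. Assume $G\cap C\le A$. Then $M\cap G=M\cap A\le M_X$, so
\[
M_X=(M\cap A)(M_X\cap C),\qquad GM_X\cap M=M_X .
\]
Call a factorization \emph{reduced} if it is exact, $C$ is core-free, and no non-trivial subgroup of $A$ permutes with $C$. By the maximality of $M$, the factorization of $X/M_X$ is reduced. To obtain the table it is therefore enough to find the reduced factorizations.

Let $X=GC$ be reduced and $1\ne V\lhd X$. Then $VC=KC$ with $1\ne K\le G$, so $K\not\le A$ and $X=AVC$. Thus
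\begin{equation}\label{red}
X/V\text{ is bicyclic, and }|V|\text{ is even.}
\end{equation}

\begin{lem}
If $X$ is reduced and not supersolvable, then $(X,G,C)$ is $(A_4,\ZZ_2^2,\ZZ_3)$, $(S_4,D_8,\ZZ_3)$ or $(S_4,S_3,\ZZ_4)$, with $n=2,4,3$ respectively.
\end{lem}

\begin{proof}
The group $X$ is solvable by Proposition~\ref{mon}, and its proper quotients are supersolvable by \eqref{red}. Hence $\Phi(X)=1$ and $X$ has a unique minimal normal subgroup $V$. It follows that $V=C_X(V)=O_2(X)\cong\ZZ_2^d$ with $d\ge2$.

By Proposition~\ref{ito}, $A$ or $C$ has a subgroup $L$ of odd prime order with $LV\lhd X$. Then $C_V(L)=1$, so $Y=N_X(L)$ is a complement to $V$ by the Frattini argument. Thus $X$ acts on the cosets of $Y$ as a subgroup of $\AGL(d,2)$. A unipotent matrix of size $d+1$ over $\mathbb F_2$ can have order $2^d$ only if $d+1>2^{d-1}$. So a cyclic regular subgroup forces $d=2$ and $X=S_4$.

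If $L\le A$, then $G\le Y$, so $C$ is transitive and hence regular. This gives the third triple. If $L\le C$, then $C\le Y$ and $A\cap Y\le Y_X=1$, so $|G\cap Y|\le2$. If $|G\cap Y|=2$, then $A$ is regular, which gives the second triple. If $G\cap Y=1$, then $Y=C$, and this group has odd order because $O_2(Y)=1$. Then $G=V$, so $d=2$ and $X=A_4$.
\end{proof}

\begin{lem}
If $X$ is reduced and supersolvable, then $(X,G,C)$ is $(\ZZ_2,\ZZ_2,1)$, $(D_8,\ZZ_2^2,\ZZ_2)$ or $(\Gamma,\ZZ_4\times\ZZ_2,\ZZ_4)$.
\end{lem}

\begin{proof}
By \eqref{red} and Proposition~\ref{ss}, $X$ is a $2$-group. If $n=1$, then $C$ is normal, so $C=1$. Assume $n\ge2$. Both $A$ and $C$ are core-free, so Proposition~\ref{luc} gives $n<2|C|$ and $|C|<2n$. Hence $|C|=n$. Let $a_1$ and $c_1$ be the involutions of $A$ and $C$.

Let $z$ be a central involution and $B=C\times\gen z$. Then $B=\gen gC$ for an involution $g\in G\setminus A$, so $X=AB$ and $A\cap B=1$. Put $L=B_X$. As $\Phi(L)\le C$, we have $\Phi(L)=1$ and $L\le\gen{z,c_1}$. Proposition~\ref{luc}, applied to the cyclic subgroup $B/L$ of $X/L$, gives $2n/|L|<n$. So $L=\gen{z,c_1}$, and $c_1^a=c_1z$ because $c_1$ is not central. Now $g\in L$ and $[g,a]\in A\cap L=1$. Hence $g=z$ and $G=A\times\gen z$. If $n=2$, then $X=D_8$.

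Let $n\ge4$. The same argument with $A$ and $C$ interchanged gives $\gen{z,a_1}\lhd X$ and $a_1^c=a_1z$. So $E=\gen{z,a_1,c_1}\cong\ZZ_2^3$ is normal and is centralized by $a^2$. Suppose $n\ge8$. The image of $A$ in $X/E$ has order and index $n/2$, so its involution is central by Proposition~\ref{luc}. Thus $(a^{n/4})^c\in a^{n/4}E$, and squaring gives $a_1^c=a_1$, a contradiction.

Hence $n=4$ and $k=[a,c]\in E$. From $(ak)^2=(a^2)^c=a^2z$ we get $k^a\ne k$. By symmetry $k^c\ne k$, so $k\in a^2c^2\gen z$. Replacing $a$ by $a^{-1}$ if necessary, we have $k=a^2c^2$. These relations determine $X$.

In $\Gamma$, take $c:\xi\mapsto\mathrm i\xi$, $a:\xi\mapsto\mathrm i\xi+1$ and $z:\xi\mapsto\xi+2$. Then $\gen a\times\gen z$ is regular and $C$ is the stabilizer of $0$. The orbits of $0$ under $\gen a$ and $\gen{a^2}$ are $\{0,1,1+\mathrm i,\mathrm i\}$ and $\{0,1+\mathrm i\}$, and neither is $C$-invariant. So this factorization is reduced, and $X\cong\Gamma$.
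\end{proof}

The smaller triples in the two lemmas also have reduced factorizations, and Case 0 occurs for cyclic $X=G=C$. It remains to find $W$.

\begin{lem}
In Cases 3--5 the subgroup $W$ of Theorem~\ref{main1} exists.
\end{lem}

\begin{proof}
Put $N=M_X$.

\emph{Step 1: the chief factors of $X$ below $N$ are cyclic.} Refine the Sylow tower of $N$ by the Frattini series of its factors. A non-cyclic $p$-group $\gen g\gen h$ has Frattini subgroup $\gen{g^p}\gen{h^p}$, of index $p^2$. So each non-cyclic factor $E$ of the refined series has a basis $e_1,e_2$ over $\mathbb F_p$ coming from $A$ and $C$ respectively. Here $A$ fixes $e_1$, $G$ preserves $\gen{e_1}$, and $C$ fixes $e_2$.

Suppose that $X$ is irreducible on $E$. Since $N$ is supersolvable, it preserves a line, and by Clifford's theorem it acts diagonally. If both $N\cap A$ and $N\cap C$ act non-trivially, then $\gen{e_1}$ and $\gen{e_2}$ are the only $N$-invariant lines. Each of $G$ and $C$ preserves one of them and hence both, a contradiction. If just one of the two acts non-trivially, then $C_E(N)$ is an $X$-invariant line, again a contradiction. So $N$ acts trivially.

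The normal four-subgroup of $X/N$ also acts trivially. For $p=2$ this is because it is a normal $p$-subgroup. For odd $p$ it is because its three non-trivial characters are conjugate, while $\dim E=2$. The group induced on $E$ therefore has a normal Sylow $3$-subgroup of index at most $2$, generated by the image of $a$ or $c$. That subgroup fixes a non-zero vector, so it is trivial. This contradicts irreducibility.

\emph{Step 2: construction of $W$.} Let $K/N\cong\ZZ_2^2$ and $L/N\cong A_4$ be the normal subgroups of $X/N$ of these types. By Step 1 and Proposition~\ref{ss}, $K=NC_K(N)$. The group $C_K(N)$ is nilpotent. Its Sylow $2$-subgroup $S$ is normal in $X$, and $S\cap N$ is central in $S$ with quotient $\ZZ_2^2$. So $|S'|\le2$.

Write $L=K\gen h$ with $h$ a $3$-element. By Step 1, $h$ centralizes $S\cap N$. Hence
\[
S/S'=[S/S',h]\times(S\cap N)/S' .
\]
The first factor is a four-group and equals $[S/S',L]$, so its preimage $W$ is normal in $X$. We have $W\cap N=S'=W'$. If $S'\ne1$, then $W$ is non-abelian of order $8$ and has an automorphism of order $3$, so $W\cong Q_8$.
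\end{proof}

\section{Proof of Theorem~\ref{main2}}

In this section $G=\gen{a,b}$ may be any group with $a^b=a^{-1}$ and $b^2\in A$, so that the hypotheses pass to quotients. Put $M=AC$, $x=a^2$ and $T=\gen x^X\le X'$. If $X$ is metabelian, it induces an abelian group of automorphisms on $T$. Then $a$ centralizes, and $b$ inverts, every conjugate of $x$. So only the first assertion needs proof.

\begin{lem}\label{trick}
Suppose that $|X:M|=2$. For a reflection $g$ write $c^g=a^sc^t$, and put $z=c^{t-1}$.
\begin{enumerate}
\item[\rm(i)] If $\omega=[c,b^2]$ is central in $X$, then $z^g=z^{-1}\omega$ and $[a^s,z]=1$.
\item[\rm(ii)] If $[a,z]=1$ for every reflection $g$, then $AZ(M)$ is an abelian normal subgroup of $X$ containing $X'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $c\omega=c^{g^2}=a^{-s}(c^g)^t=c^tz^g$, which is the first claim. Conjugate $c^gc^{-1}=a^sz$ by $g$. The left side becomes $c\omega(c^g)^{-1}=\omega z^{-1}a^{-s}$, and the right side becomes $a^{-s}z^{-1}\omega$. So $a^s$ and $z$ commute.

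(ii) Here $z\in Z(M)$. Modulo $Z(M)$ we have $cgc^{-1}\in gA$ for every reflection $g$. Since $a=b^{-1}(ba)$, the image of $A$ is normalized by $c$, and $b$ commutes with $c$ modulo $AZ(M)$.
\end{proof}

Let $X$ be a counterexample of least order. By Proposition~\ref{ito}, $|X:M|=2$ and $x\ne1$. All proper quotients are metabelian, so $X''$ is the unique minimal normal subgroup. It is a $p$-group for some prime $p$, and $O_{p'}(X)=1$. The next two lemmas give a contradiction.

\begin{lem}
The prime $p$ is not odd.
\end{lem}

\begin{proof}
Suppose that $p$ is odd. The abelian normal subgroup $M'$ is a $p$-group, so $X$ has a normal Sylow $p$-subgroup $P$. It is the product of the Sylow $p$-subgroups of $A$ and $C$. Write $X=P\rtimes Q$. As $O_{p'}(X)=1$, the group $X/P$ acts faithfully on $E=P/\Phi(P)$. If $P$ is cyclic, then $X'\le P$ is abelian. So $E$ has a basis $e_1,e_2$, where $a$ fixes $e_1$, $b$ inverts $e_1$, and $c$ fixes $e_2$.

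We claim that $Q$ is abelian. The commutator $x$ has determinant $1$, fixes $e_1$ and acts with order prime to $p$, so it acts trivially on $E$. Hence the action of $a$ commutes with that of $b$, and also with that of $c$ because $M'\le P$. If $a$ acts non-trivially, then $b$ and $c$ preserve its two eigenlines. If $a$ acts trivially and $c$ does not, then $\gen{cP}=M/P$ is normal, so $b$ preserves the two eigenlines of $c$. If both act trivially, then $|Q|\le2$. This proves the claim.

Put $D=[P,Q]$, so that $D=[D,Q]$. As $e_1\in[E,Q]$, the group $P/D$ is cyclic. So $X/D$ is abelian, and $D$ is non-abelian. By Proposition~\ref{bic}, $D$ is metacyclic. Thus $D'$ is cyclic, $D'\le D^p$, and $D/\Phi(D)$ has dimension $2$. The group $Q$ acts on $D'/(D')^p$ by the determinant of its action on $D/\Phi(D)$. By Proposition~\ref{pow}, this character is a composition factor of $D/\Phi(D)$. The other composition factor is then trivial, which contradicts $D=[D,Q]$.
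\end{proof}

\begin{lem}
The prime $p$ is not $2$.
\end{lem}

\begin{proof}
Suppose that $p=2$. Since $M$ has a normal $2$-complement, $X$ is a $2$-group, and $X''=\gen\zeta$ is central of order $2$. We have $C\ne M$, since otherwise $X'$ is cyclic. So $H=\gen xC$ is the maximal subgroup of $M$ containing $C$, and $T\le H$. As $X/\gen\zeta$ is metabelian, $a$ centralizes $T/\gen\zeta$. Therefore $x=a^2$ centralizes $T$, and $T$ is abelian.

\emph{Step 1: $\omega=[c,b^2]\in\gen\zeta$.} Note that $b^4=1$. If $\zeta\in A$, then $b^2\in\gen\zeta$ and $\omega=1$. Suppose $\zeta\notin A$, so that $A$ is core-free. Then $A\cap C=1$. Writing $\zeta=a^ic^l$, we see that $a^i$ commutes with $c$, so $a^i=1$ and $\zeta\in C$. Now $T=\gen x\times(T\cap C)$. Its elements of order at most $2$ form a normal subgroup of order $4$ containing $b^2$ and $\zeta$. Hence $\omega\in\gen\zeta$.

\emph{Step 2: $H\lhd X$.} Otherwise $c^g\notin H$ for every reflection $g$, so the exponent $s$ in Lemma~\ref{trick} is always odd. The two parts of that lemma then show that $X'$ is abelian.

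\emph{Step 3: the contradiction.} Now $X'\le H$, so $X'=\gen x\gen z$ with $\gen z=X'\cap C$. As $T$ is abelian, $Y=T\Phi(X')$ is a proper subgroup of $X'$. It is normal in $X$ and contains $x$, so $Y\cap\gen z=\gen{z^2}$. In the non-abelian group $X/Y$ the image of $G$ is abelian. Hence $c^gc^{-1}\notin Y$ for some reflection $g$.

Write $c^g=x^ic^t$. Then $c^{t-1}\in X'\setminus Y$, so $c^{t-1}$ generates $\gen z$. By Lemma~\ref{trick}(i), $z^g=z^{-1}\omega$. Since $x\in Y$, the same argument applies to the reflection $gx$ and gives $z^{gx}=z^{-1}\omega$. So $x$ centralizes $z$, and $X'$ is abelian.
\end{proof}

\section{Proof of Theorem~\ref{main3}}

\subsection{The subgroup $\gen{y,c}$}

Let
\[
H=\gen{y,c\mid y^\nu=1,\ c^\mu=y^\lambda,\ y^c=y^rc^j,\ [y,c^j]=1}.
\]
The subgroup $T=\gen{y,c^j}$ is abelian and normal. So $H=\gen c\gen y$ and $|H|\le\mu\nu$.

\begin{lem}\label{H}
We have $|H|=\mu\nu$ if and only if $\nu\delta=\lambda\delta=[\mu]\delta=[j]\delta=0$. In that case $c^ly^i\leftrightarrow l\bc+i\by$ is a bijection between $H$ and $\mathbb A$, and for $l'\ge0$,
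\begin{equation}\label{mult}
(c^ly^i)(c^{l'}y^{i'})\leftrightarrow(l+l')\bc+(i+i')\by+i[l']\delta .
\end{equation}
\end{lem}

\begin{proof}
If $|H|=\mu\nu$, then $\ord(y)=\nu$ and $\gen c\cap\gen y=\gen{c^\mu}$, which gives the bijection. By induction,
\[
(y^i)^{c^l}=y^{ir^l}c^{ij[l]}\leftrightarrow i\by+i[l]\delta,
\]
and \eqref{mult} follows. The four equations say that $y^\nu$ and $y^\lambda$ commute with $c$, and that $c^\mu$ and $c^j$ commute with $y$.

Conversely, assume the equations. Put $k=\gcd(\mu,j)$ and $B=\gen{k\bc,\by}\le\mathbb A$. Since $\nu\delta=\lambda\delta=0$, there is an endomorphism $\gamma$ of $B$ fixing $k\bc$ and sending $\by$ to $\by+\delta$. It satisfies $\gamma(\delta)=r\delta$, so $\gamma^l(\by)=\by+[l]\delta$. Hence $\gamma^\mu=\gamma^j=1$ and $\gamma^k=1$. Proposition~\ref{ext} gives an extension of $B$ of order $k|B|=\mu\nu$ satisfying the relations of $H$.
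\end{proof}

From now on we assume these equations and identify $H$ with $\mathbb A$ as a set. On the abelian group $C_H(y)$ the two operations agree. Let $\gamma$ be the automorphism of $T$ induced by $c$. Then $\gamma^l=1$ if and only if $[l]\delta=0$. By \eqref{mult},
\begin{equation}\label{power}
(c^py^q)^l=l(p\bc+q\by)+q\sum_{i=0}^{l-1}[pi]\delta .
\end{equation}

\begin{lem}\label{aut}
Let $\varepsilon=\pm1$. The assignment $y\mapsto y^\varepsilon$, $c\mapsto c^ty^s$ extends to an endomorphism of $H$ acting on $T$ as the $\varepsilon$-th power map if and only if
\[
[t-1]\delta=0,\qquad S_\mu=\varepsilon\lambda\by,\qquad S_j=\varepsilon j\bc .
\]
It then maps $c^ly^i$ to $S_l+\varepsilon i\by$. The same holds with $(v,u,V)$ in place of $(t,s,S)$.
\end{lem}

\begin{proof}
A power map commutes with $\gamma$, so $\gamma^t=\gamma$ is necessary. Given this, \eqref{power} yields $(c^ty^s)^l=S_l$. The second equation says that the relation $c^\mu=y^\lambda$ is preserved. The third says that $c^j$ is mapped to $c^{\varepsilon j}$, and then the remaining relations are preserved as well.
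\end{proof}

\begin{lem}\label{K}
Let $2f\equiv0\pmod\nu$. There is an extension $H\gen b$ of degree $2$ in which $b$ inverts $T$, $b^2=y^f$ and $c^b=c^vy^u$ if and only if \eqref{E} holds and $V_v=\bc+u\by-f\delta$.
\end{lem}

\begin{proof}
The endomorphism of Lemma~\ref{aut} with $\varepsilon=-1$ fixes $y^f$. Its square fixes $y$ and maps $c$ to $V_v-u\by$, while $c^{y^f}=\bc-f\delta$. Now apply Proposition~\ref{ext}.
\end{proof}

Each presentation in (1)--(3) visibly defines a group of order at most $2n\mu$. So it defines $X$ as soon as $X$ satisfies its relations with $\mu=|C:C\cap G|$.

\subsection{$M=\gen a\gen c$ and $X/M_X\cong\ZZ_2$}

By Theorem~\ref{main2}, $X$ is metabelian. Put $x=a^2$, $T=\gen x^X$ and $H=TC$. Then $H\cap A\ge\gen x$, so $|M:H|\le2$.

\begin{lem}\label{dich}
Either $A^X$ is abelian and inverted by $b$, or $H$ is normal of index $4$ in $X$.
\end{lem}

\begin{proof}
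Suppose first that $H=M$, and write $a=x_1z$ with $x_1\in T$ and $z\in C$. Then $z$ centralizes $T$. Since $b$ inverts the commuting elements $a$ and $x_1$, it inverts $z$. So $T\gen z$ is an abelian normal subgroup which contains $a$ and is inverted by $b$.

It remains to treat the case where $|M:H|=2$ and $H$ is not normal. Then $H=\gen xC$, $X/H_X\cong D_8$ and $H_X=\gen x\gen{c^2}$. The image of $a$ in $X/H_X$ is the central involution. So for each reflection $g$ we have $c^g=a^sc^t$ with $s$ and $t$ odd. Put $z=c^{t-1}$. As $a^sz\in X'$ commutes with $x$, so does $z$. We show that $[a,z]=1$.

If $b^2\in\gen x$, then $\omega=[c,b^2]$ is an element of order at most $2$ in $[T,c]$. This group is cyclic, because $T=\gen x(T\cap C)$. So $c$ centralizes $\omega$, and so do $a$ and $b$ by Theorem~\ref{main2}. Lemma~\ref{trick}(i) gives $[a^s,z]=1$, whence $[a,z]=1$.

If $b^2\notin\gen x$, then $A=\gen x\times\gen{b^2}$ and $|T|$ is odd. The cyclic group $H_X/T$ is centralized by $X'C$, which contains $a$. So the involution $b^2$ centralizes both $T$ and $H_X/T$. As $|T|$ is odd, it centralizes $H_X$, which contains $z$. Again $[a,z]=1$.

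By Lemma~\ref{trick}(ii), $A^X$ and $X'$ lie in the abelian group $AZ(M)$. So $X$ induces an abelian group of automorphisms on $A^X$, and $b$ inverts $A^X$.
\end{proof}

In the first alternative take $y=a$. Since $A^X=A(A^X\cap C)$, we have $a^c=a^rc^j$ with $[a,c^j]=1$. So $M$ is a group as in Lemma~\ref{H}. Lemma~\ref{K} with $f=e$ gives family (1), together with its converse.

In the second alternative take $y=a^2$. Then $H=\gen yC$ is a group as in Lemma~\ref{H}, and $H\cap G=\gen y$. Write $c^a=c^ty^s$ and $c^b=c^vy^u$. By Theorem~\ref{main2}, Lemma~\ref{aut} applies to $a$ with $\varepsilon=1$ and to $b$ with $\varepsilon=-1$. This gives \eqref{E} and the first three equations of (2). We then compute
\[
c^{a^2}=S_t+s\by,\qquad c^{ba}=S_v+u\by,\qquad c^{ab}=V_t-s\by,\qquad c^{b^2}=V_v-u\by .
\]
If an element of $H$ acts on $T$ as $\gamma$, then conjugating it by $y$ subtracts $\delta$. So the last three equations of (2) say that $a^2=y$, $ba=aby$ and $b^2=a^e$ hold in the action on $c$.

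Conversely, under the conditions of (2), the two endomorphisms define an action of $G$ on $H$ in which $a^2$ acts as conjugation by $y$. In $H\rtimes G$ the subgroup $\gen{y^{-1}a^2}$ is normal. The quotient by it is the required group, of order $2n\mu$.

\subsection{$M=\gen{a^2}\gen c$ and $X/M_X\cong D_8$}

Put $y=a^2$, $H=M$ and $T=\gen y^X\le M_X$. The subgroup $X_1=G\gen{c^2}$ has index $2$ in $X$, and $A\gen{c^2}=AM_X$ is a subgroup. So $X_1$ is metabelian by Theorem~\ref{main2}. As $T\le X_1'$, the group $T$ is abelian and $X_1$ induces an abelian group of automorphisms on it. In particular $H$ is a group as in Lemma~\ref{H}, with $\mu$ and $j$ even.

The central involution of $X/M_X$ is the image of a reflection, since $AC$ is not a subgroup. Therefore $c^a=c^tb$, where $t$ is odd and $b$ is a reflection mapping to that involution. We use this $b$. Then $b^2\in\gen y$, so $e=2f$. Also $K=H\gen b$ has index $2$ in $X$, and $c^b=c^vy^u$ with $v$ odd.

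\begin{lem}
The element $b$ inverts $T$, and $[2t-2]\delta=0$.
\end{lem}

\begin{proof}
Let $\alpha$ and $\beta$ be the automorphisms of $T$ induced by $a$ and $b$. Then $\alpha^2=1$, and $b=c^{1-t}[c,a]$ gives $\beta=\gamma^{1-t}\alpha^\gamma\alpha$. The automorphisms $\gamma^2$, $\alpha$ and $\alpha^\gamma$ are induced by $X_1$, so they commute. Hence $\beta^\gamma=\gamma^{1-t}\alpha\alpha^\gamma=\beta$. As $b$ inverts $y$, it inverts $T$. Finally, $\gamma^2=(\gamma^2)^\alpha=(\gamma^t\beta)^2=\gamma^{2t}$.
\end{proof}

So $K$ is an extension as in Lemma~\ref{K}. Conversely, take any such $K$ with $\mu,j$ even, $t,v$ odd and $[2t-2]\delta=0$. By Proposition~\ref{ext}, the extension $X=K\gen a$ exists if and only if
\[
\pi:\quad y\mapsto y,\qquad b\mapsto by,\qquad c\mapsto c^tb
\]
defines an endomorphism of $K$ whose square is conjugation by $y$. In that case $a^2=y$ and $b^a=ba^2$, so $\gen{a,b}$ is the group \eqref{G}.

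We have $2f\delta=0$, and $r$ is odd if $f\delta\ne0$. So $f[l]\delta=f\delta=-f\delta$ for odd $l$. By \eqref{mult},
\[
\pi(c)^2=c^ty^f(c^t)^b=t\bc+V_t+f\by+f\delta .
\]
This element acts on $T$ as $\gamma^{2t}=\gamma^2$, and its $\by$-coefficient is $u[t]+fr$. Hence $\pi(c)^{2l}=F_l$ by \eqref{power}.

The relations $y^\nu=1$, $y^b=y^{-1}$ and $b^2=y^f$ are always preserved, and $\pi^2(b)=by^2=b^y$. Four conditions remain.

(i) The relation $c^\mu=y^\lambda$ is preserved if and only if $F_{\mu/2}=\lambda\by$.

(ii) Since $y^{c^tb}=-\by-[t]\delta$, the relation $y^c=y^rc^j$ is preserved if and only if $F_{j/2}=-(r+1)\by-[t]\delta$. Then $F_{j/2}\in T$, so $[y,c^j]=1$ is preserved too.

(iii) Write the last relation as $[c,b]=c^{v-1}y^u$. The element $[c^t,b]=V_t-t\bc$ lies in $C_H(y)$, and
\[
[c^t,b]^b=[c^t,b]^{-1}[c^t,b^2]=t\bc-V_t+f\delta .
\]
Therefore
\[
[c^tb,by]=[c^tb,y]\,[c^t,b]^{by}=2\by+[t]\delta+t\bc-V_t+f\delta .
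\]
The relation is preserved if and only if this equals $F_{(v-1)/2}+u\by$.

(iv) We have $\pi^2(c)=(c^tb)^tby=\pi(c)^{t-1}c^ty^{f+1}$. This equals $c^y$ if and only if $F_{(t-1)/2}=y^{-1}cy^{-f}c^{-t}$. Since $\gamma^{1-t}=\gamma^{t-1}$,
\[
y^{-1}cy^{-f}c^{-t}=c^{1-t}(y^{-1})^{c^{1-t}}(y^{-f})^{c^{-t}}=(1-t)\bc-\by-[t-1]\delta+f\by+f\delta .
\]

These are the four equations of (3).

\subsection{$M=X$}

Here $C$ contains a reflection $b$. The cyclic group $G\cap C$ centralizes $b$, and $C_G(b)$ is $\gen b$ or $\ZZ_2^2$. So $G\cap C=\gen b$, and we may assume that $b=c^l$ with $l=|C:\gen b|$.

Let $\zeta$ be a new central involution. Then $X\times\gen\zeta=\gen{a,b\zeta}C$ is a product in Case 1, with $\gen{a,b\zeta}\cong G$. So it belongs to (1) or (2). As $b\zeta$ centralizes $c$, we may take $v=1$ and $u=0$. Also $\mu=2l$ and $y^\lambda=c^{2l}=a^e$. The condition that $c^l$ inverts $a$ is $[l]\delta=-2\by$ in (1). In (2) it is $(c^l)^a=c^ly$, that is, $S_l=l\bc+\by$.

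Conversely, under these conditions $c^l$ lies outside $A$, inverts $a$ and has square $a^e$. So $\gen{a,c^l}$ is the group \eqref{G}, and $\gen{a,c}=\gen{a,c^l}C$. This completes the proof of Theorem~\ref{main3}.

\section{Proof of Theorem~\ref{main4}}

Put $N=M_X$, and let $W$ be as in Theorem~\ref{main1}, with $W\cap N=W'=\gen\iota$. Every element of $W\setminus\gen\iota$ has square $\iota$. Write $a=a_0a_2$, where $a_0$ has odd order and $a_2$ is a $2$-element, and put $U=\gen{a_0}$.

We begin with Cases 3 and 4 together. Put $a_*=a$ in Case 3 and $a_*=a^2$ in Case 4, and choose $b\in WN$. Then $N=\gen{a_*^2}\gen{c^3}$, $b^2\in\gen{a_*^2}$ and $WN=\gen{a_*,b}\gen{c^3}$. The subgroup $Y=WNC$ has index $1$ or $2$, respectively.

\begin{lem}\label{UW}
We have $\gen{a_*^2}=U\times\gen\iota$, $U\lhd X$, $Y=(U\times W)C$ and $UW\cap C\le\gen\iota$.
\end{lem}

\begin{proof}
Write $a_*=wy_1$ and $b=w'y_2$ with $w,w'\in W$ and $y_1,y_2\in N$. Then
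\[
\iota y_1^2=a_*^2=[b,a_*]=\iota[y_2,y_1].
\]
The quotient of $N$ by its normal $2$-complement is generated by the images of $\iota y_1^2$ and $c^3$. Squares lie in the Frattini subgroup, so it is generated by the images of $\iota$ and $c^3$, and is abelian. Hence $[y_2,y_1]$ has odd order. It follows that $\gen{a_*^2}=U\times\gen\iota$ and $U\le N'$.

Theorem~\ref{main2} applies to $WN$, since $\gen{a_*}\gen{c^3}=\gen{a_*}N$. So the normal closure $T$ of $\gen{a_*^2}$ in $WN$ is abelian and inverted by $b$. As $T\le N$, we have $T=\gen{a_*^2}(T\cap C)$. Now $b$ acts on $T$ as $y_2$ does, and hence as a power of $c$. So $b$ centralizes $T\cap C$, and $|T\cap C|\le2$. Thus $U$ is the odd part of $T$, $U\lhd N$ and $U\cap C=1$.

The group $N/U$ is generated by the images of $\iota$ and $c^3$, so it is abelian. Hence $U=N'\lhd X$. Finally, $Y=UWC$, and $UW\cap C\le UW\cap N\cap C=U\gen\iota\cap C\le\gen\iota$.
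\end{proof}

Put $\mu=|Y:UW|$. Then $3\mid\mu$, $c^\mu\in\gen\iota$, and $c$ induces an automorphism of order $3$ on $W$. Since $a_*^2,b^2\in UW$, each of $a_*$ and $b$ lies in $UW$ or, for even $\mu$, in $UWc^{\mu/2}$. Note that $c^{\mu/2}$ centralizes $W$.

Suppose for the moment that $a_*\in UW$. Let $w_1$ generate the Sylow $2$-subgroup of $\gen{a_*}$, and put $w_2=w_1^c$. Then $w_2^c=(w_1w_2)^{\pm1}$. Replacing $w_1$ by $w_1^{-1}$ if necessary, we may assume that $c$ acts as $\sigma$. After multiplying $b$ by a power of $a_*$, we have
\begin{equation}\label{bform}
\gen{a_*}=\gen{a_0w_1},\qquad b=w_2c_*,\qquad c_*\in\{1,c^{\mu/2}\}.
\end{equation}
Here $c_*$ inverts $U$ because $b$ does. So $Y$ and $c_*$ are as in (5).

\subsection{$M=\gen{a^2}\gen c$ and $X/M_X\cong A_4$}

If $a\in UW$, then \eqref{bform} gives (5). Otherwise $a\in UWc^{\mu/2}$, so $c^{\mu/2}$ centralizes $U$. Then $b$ centralizes $U$, which forces $U=1$. Now $a^2=\iota$ gives $c^\mu=1$, so $b^2=\iota$ and $G\cong W$. The subgroup $G\cap W$ has index $2$ in $G$. Taking a generator of it as a new $a$, we return to the previous situation.

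Conversely, $Y$ exists by Proposition~\ref{ext}. The element $b=w_2c_*$ inverts $a=a_0w_1$, and $b^2\in\gen\iota\le\gen a$. So $G$ has the form \eqref{G}. Since $UW\subseteq G\gen{c_*}$, we have $Y=GC$.

\subsection{$M=\gen{a^4}\gen c$ and $X/M_X\cong S_4$}

The group $X/UW$ has the cyclic normal subgroup $Y/UW$. The image of $b$ lies in this subgroup and has order at most $2$, so it is central. Hence $a_*=[b,a]\in UW$, and \eqref{bform} holds with $\gen{a_2^2}=\gen{w_1}$.

We claim that $a_2$ normalizes $WC$. If $U=1$, then $WC=Y$ and this is clear. Otherwise, $b^{a_2}=ba_2^2$ shows that $a_2$ normalizes $W\gen b=W\gen{c_*}$. The normalizer of this group in $Y$ is $WC$, because $c_*$ inverts $U$. The claim follows.

Let $C_3$ be the Sylow $3$-subgroup of $C$. Then $WC_3\lhd WC\gen{a_2}$, so by the Frattini argument some $g\in a_2W$ normalizes $C_3$. Since $N_W(C_3)=\gen\iota$, the element $g$ normalizes $N_{WC}(C_3)=\gen{\iota,c}$, and $g^2\in\gen\iota$. It centralizes $U$. On $W$ it induces an involution which normalizes $\gen\sigma$ and $\gen{w_1}$, and $\tau$ is the only such involution.

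Thus $c^g=c^t\iota^\eta$, where we take $\eta=0$ if $\iota\in C$. Comparing the actions of the two sides on $W$ and on $U$ gives $t\equiv-1\pmod3$ and $r^{t-1}\equiv1\pmod{n_0}$. The other conditions on $t$ and $\eta$ in (6) say that $g$ induces an automorphism of order at most $2$ on $\gen{\iota,c}$.

Write $a_2=gw$ with $w\in W$. As $a_2^2=g^2w^\tau w\notin\gen\iota$, we have $w\in w_2\gen{w_1}$. So $\gen{a_2}=\gen{gw_2}$. Now $[g,c_*]\in\gen\iota$, and
\[
(gw_2)^b=g[g,c_*]w_3\iota,\qquad (gw_2)^{-1}=g^{-1}w_3 .
\]
Hence $b$ inverts $gw_2$ if and only if $g^2=\iota[c_*,g]$. This gives (6).

Conversely, the conditions in (6) make the prescribed action of $g$ an automorphism of $Y$ of order $2$ which fixes the central element $\iota$. So $X$ exists by Proposition~\ref{ext}. By the last display, $b=w_2c_*$ inverts $a=a_0gw_2$. Since $(gw_2)^2=g^2w_1$, we have $\gen{a^2}=\gen{a_0w_1}$. Hence $G$ has the form \eqref{G}, $Y\subseteq GC$ and $X=GC$.

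\subsection{$M=\gen{a^3}\gen c$ and $X/M_X\cong S_4$}

Here $X=WGN=WG\gen{c^4}$, so $c=wbc^{4l}$ for some $w\in W$, $b\in G$ and integer $l$. The image of $c$ in $S_4$ is an odd permutation, so $b$ is a reflection. The element $c^4\in N$ commutes with $w$ and with $wb=c^{1-4l}$, and hence with $b$.

Since $b^2\in N$ centralizes $W$, we have $(wb)^2=ww^bb^2$. Here $ww^b\notin\gen\iota$, because $wb$ has order $4$ modulo $N$. Hence $(wb)^4=\iota$. As $wb$ is an odd power of $c$, it follows that $C=\gen{wb}\times\gen z$, where $z\in\gen{c^4}$ has odd order $h$. The group $G\cap\gen z\le A$ is both centralized and inverted by $b$, so it is trivial.

The bicyclic group $AN=A\gen{c^4}$ has the normal $2$-complement $O=U\gen z$, and $G$ normalizes $O$. So $X_0=OG=G\gen z$ and $AO=A\gen z$ are subgroups, and $X=WX_0$.

Apply Theorem~\ref{main2} to $X_0$. The normal closure $T$ of $\gen{a^2}$ in $X_0$ lies in $\gen{a^2}O$, so $T=\gen{a^2}(T\cap\gen z)$. The second factor is both centralized and inverted by $b$, so it is trivial. Thus $\gen{a^2}\lhd X_0$. Consequently $O=U\rtimes\gen z$, and $a_2^2$ centralizes $O$.

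Now $\gen z=C_O(b)$, and $b^{a_2}=ba_2^2$ acts on $O$ as $b$ does. So $a_2$ normalizes $\gen z$. Writing $a_0^z=a_0^r$ and $z^{a_2}=z^t$, we obtain the conditions in (7).

On $W$, the element $z$ acts trivially, $a$ acts with order $3$, and $b$ acts as an involution inverting that action. All such pairs are conjugate in $\Aut(W)$, which is $S_3$ or $S_4$. So we may assume that $a$ and $b$ act as $\sigma$ and $\tau$. Then $w\in\{w_2^{\pm1},w_3^{\pm1}\}$. We have $\iota\in\gen{wb}$ and $(w_3b)^{-1}=w_2b^{-1}$. Hence, replacing $b$ by $b^{-1}$ if necessary, $C=\gen{w_2bz}$.

Finally, $W\cap X_0\le W\cap GN=\gen\iota$. If this intersection is non-trivial, then $\iota$ is a central involution of $X_0$. It therefore lies in the Sylow $2$-subgroup $\gen{a_2,b}$, and so in $G\cap N\le A$. Thus $\iota=a^{n/2}$. This gives the two forms of $X$ in (7).

Conversely, under the conditions of (7), $a_2$ and $b$ define commuting automorphisms of $U\rtimes\gen z$ of order at most $2$. They give an action of $\gen{a_2,b}$, because $\gen{a_2,b}/\gen{a_2^2}\cong\ZZ_2^2$ unless $a_2\in\gen b$. So $X_0$ exists. As $h$ is odd and $3\mid n_0$, we have $r\equiv1\pmod3$, so the action of $X_0$ on $W$ is well defined.

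In $W\rtimes X_0$ we have $(w_2b)^2=w_1^{-1}b^2$ and $(w_2b)^4=\iota$. So $\gen{w_2b}$ has order $|W|$ and meets $X_0$ trivially. It commutes with $z$, and therefore $W\rtimes X_0=G\gen{w_2bz}$. When the second form of $X$ is allowed, $\iota a^{n/2}$ is a central involution outside $X_0$, so $G$ embeds in the quotient. This completes the proof of Theorem~\ref{main4}.

\begin{thebibliography}{99}

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{DH} K. Doerk and T. Hawkes, \emph{Finite Soluble Groups}, de Gruyter, 1992.

\bibitem{Dou} J. Douglas, On the supersolvability of bicyclic groups, \emph{Proc. Natl. Acad. Sci. USA} 47 (1961), 1493--1495.

\bibitem{DLY} S. Du, W. Luo and H. Yu, The product of a generalized quaternion group and a cyclic group, \emph{J. Aust. Math. Soc.}, published online 2024; arXiv:2305.08617.

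\bibitem{HKK1} K. Hu, I. Kov\'acs and Y. S. Kwon, A classification of skew morphisms of dihedral groups, \emph{J. Group Theory} 26 (2023).

\bibitem{HKK2} K. Hu, I. Kov\'acs and Y. S. Kwon, On exact products of a cyclic group and a dihedral group, \emph{Comm. Algebra} 53 (2025).

\bibitem{HY} K. Hu and H. Yu, On exact products of two dihedral groups, arXiv:2406.19411.

\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Isa} I. M. Isaacs, \emph{Finite Group Theory}, American Mathematical Society, 2008.

\bibitem{Ito} N. It\^o, \"Uber das Produkt von zwei abelschen Gruppen, \emph{Math. Z.} 62 (1955), 400--401.

\bibitem{JS} R. Jajcay and J. \v{S}ir\'a\v{n}, Skew-morphisms of regular Cayley maps, \emph{Discrete Math.} 244 (2002), 167--179.

\bibitem{Luc} A. Lucchini, On the order of transitive permutation groups with cyclic point-stabilizer, \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} 9 (1998), 241--243.

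\bibitem{Mon} V. S. Monakhov, The product of two groups, one of which contains a cyclic subgroup of index $\le2$, \emph{Math. Notes} 16 (1974), 757--762.

\bibitem{Yu} H. Yu, The product of a semi dihedral group and a cyclic group, arXiv:2310.00345.

\bibitem{YZ} H. Yu and P. Zeng, The classification of bidihedral groups, arXiv:2607.00352.

\bibitem{ZD} J.-Y. Zhang and S. Du, On the skew-morphisms of dihedral groups, \emph{J. Group Theory} 19 (2016), 993--1016.

\end{thebibliography}

\end{document}
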